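\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{times}
\usepackage{paralist}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\vare}{\varepsilon}
\newcommand{\dist}{\mathit{dist}_R}
\newcommand{\dista}{\mathit{dist}_A}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Val}{\mathsf{Val}}

\begin{document}
\title{Robustness of Concurrent Parity Games by Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study finite concurrent stochastic games with parity objectives whose
transition probabilities are known only approximately. Chatterjee showed that
if the $n$ states and the supports of the transitions are kept fixed, and each
probability changes by a factor of at most $1+d$, then the value changes by at
most $(1+d)^{2n}-1$. His proof passes through limits of multi-discounted games
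and the Freidlin--Wentzell formula for Markov chains. We give a direct proof.
The transitions are changed one state at a time, and the plays of the two games
are coupled between successive visits to that state. The only fact about games
that we use is determinacy. The argument gives the smaller bound $nd/(1+d)$, and
it applies unchanged to all Muller objectives. Continuity of the value and
robustness of memoryless optimal strategies are immediate consequences.
\end{abstract}

\section{Introduction}

In a concurrent stochastic game~\cite{Sha53}, two players move a token over a
finite set of states. At each step they choose moves at the same time, and the
next state is drawn from a distribution that depends on the present state and on
both moves. Player~1 wins if the resulting infinite sequence of states belongs to
a given set, her objective. Parity objectives are the standard normal form for the
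$\omega$-regular specifications of reactive systems~\cite{Tho97}.

The \emph{value} of a state is the supremum of the winning probabilities that
player~1 can guarantee from it. These games are determined~\cite{Mar98}, and their
values are given by nested fixed points~\cite{dAM04}. Good strategies can be
complicated: optimal ones may not exist, and nearly optimal ones may need both
randomization and infinite memory~\cite{dAH00}.

Transition probabilities are usually estimates, so one wants to know how much the
value depends on them. Two games are \emph{structurally equivalent} if their
transitions have the same supports. Such games have the same states of
value~1~\cite{dAH00}. The main theorem of Chatterjee~\cite{Cha12} says that their
parity values differ by at most $(1+d)^{2|S|}-1$. Here $S$ is the state space, and
$d$ is either the ratio distance of the games, or their absolute distance divided
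by the least positive transition probability of the first game.

The proof in~\cite{Cha12}, which is the only one we know, extends an argument of
Solan~\cite{Sol03} for discounted games. It has four steps. The parity value is
written as an iterated limit of multi-discounted values~\cite{dAHM03,GZ05}.
Memoryless optimal strategies reduce the discounted games to Markov decision
processes and then to Markov chains. The Freidlin--Wentzell formula~\cite{FW84}
expresses the value of a chain as a ratio of polynomials with non-negative
coefficients. Finally, these polynomials are estimated. We show that all four
steps can be replaced by one elementary coupling.

\smallskip\noindent{\em Our contributions.}
\begin{compactenum}
\item \emph{A direct proof.} We derive the theorem from determinacy alone. For
completeness, the appendix recalls how determinacy follows from the minimax
theorem for matrices.
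\item \emph{A stronger statement.} The proof gives a bound of at most $|S|\cdot d$,
which is at most half of $(1+d)^{2|S|}-1$. The bound holds for all Muller
objectives, and $|S|$ can be replaced by the number of states at which the games
differ.
\end{compactenum}

\smallskip
The idea is the following. Suppose that the games differ at a single state $u$. Let
a good strategy of player~1 run in the first game and a good strategy of player~2
in the second, and let each face a copy of the other. The two plays can separate
only when they leave $u$, and we realign them when they return to $u$. Finite
excursions on which they disagree almost surely do no harm. An infinite excursion
can do harm, but a play has at most one. So the error is paid once, however often
$u$ is visited.

The tools are classical. Changing one row at a time is familiar from the
perturbation theory of Markov chains (see~\cite{Hun91}, and~\cite{OCi93} for ratio
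bounds on stationary distributions), as is the use of excursions from a fixed
state (see~\cite{TVW15}). We also use the maximal coupling of two
distributions~\cite{Lin92}, the folklore device of copying a strategy from one
game to another, and the averaging behind Kuhn's theorem~\cite{Kuh53}. What we
add is their combination in Lemma~\ref{lem:coupling}. That lemma handles arbitrary
history-dependent strategies, which is why no reduction to Markov chains is needed.

Section~\ref{sec:defn} fixes the notation. Section~\ref{sec:one} treats games that
differ at one state. Section~\ref{sec:main} deduces the main theorem and its
consequences, and ends with two examples.

\section{Definitions}\label{sec:defn}

We use the model of~\cite{Cha12}. The set of probability distributions on a finite
set $X$ is written $\distr(X)$.

\smallskip\noindent{\bf Game structures.}
A \emph{concurrent game structure} $G=\langle S,A,\Gamma_1,\Gamma_2,\delta\rangle$
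has finite sets $S$ of states and $A$ of moves. At state $s$, player~$i$ has a
nonempty set $\Gamma_i(s)\subseteq A$ of moves, and moves $a\in\Gamma_1(s)$,
$b\in\Gamma_2(s)$ give a distribution $\delta(s,a,b)\in\distr(S)$ of the next
state. We extend $\delta(s,\cdot,\cdot)$ bilinearly to \emph{mixed moves}, that
is, to $\distr(\Gamma_1(s))\times\distr(\Gamma_2(s))$. Whenever two structures are
compared, they share $S$, $A$, $\Gamma_1$ and $\Gamma_2$.

\smallskip\noindent{\bf Plays and strategies.}
A \emph{play} is a sequence $\omega\in S^\omega$, and $\Inf(\omega)$ is the set of
states that it visits infinitely often. A \emph{history} is a word $h\in S^+$, and
$h\sqsubset\omega$ means that $h$ is a prefix of $\omega$. A \emph{strategy}
$\pi_i$ of player~$i$ maps each history $h$, with last state $z$ say, to a mixed
move $\pi_i(h)\in\distr(\Gamma_i(z))$. We write $\Prb_{G,s}^{\pi_1,\pi_2}$ for the
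unique law of a play that starts at $s$ and in which the state following each such
$h$ has distribution $\delta(z,\pi_1(h),\pi_2(h))$.

\smallskip\noindent{\bf Objectives and values.}
A \emph{Muller objective} is a set $\Phi$ of plays such that whether
$\omega\in\Phi$ depends only on $\Inf(\omega)$. A \emph{parity objective} is the
special case in which states carry integer priorities, and $\omega\in\Phi$ when
the least priority in $\Inf(\omega)$ is even. Put
\[
\Val^{\pi_1}(G,\Phi)(s)=\inf_{\pi_2}\Prb_{G,s}^{\pi_1,\pi_2}(\Phi),
\qquad
\Val(G,\Phi)(s)=\sup_{\pi_1}\Val^{\pi_1}(G,\Phi)(s).
\]
A strategy $\pi_1$ is \emph{$\vare$-optimal} if
$\Val^{\pi_1}(G,\Phi)\geq\Val(G,\Phi)-\vare$ at every state, and \emph{optimal} if
this holds with $\vare=0$. We need the following standard fact, a proof of which
is recalled in the appendix.

\begin{theorem}[Determinacy~\cite{Mar98,dAM04}]\label{thm:det}
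For every game structure $G$, Muller objective $\Phi$ and state $s$, we have
$\Val(G,\Phi)(s)=\inf_{\pi_2}\sup_{\pi_1}\Prb_{G,s}^{\pi_1,\pi_2}(\Phi)$.
\end{theorem}

\noindent{\bf Structural equivalence and distances.}
Let $G_1$ and $G_2$ have transition functions $\delta_1$ and $\delta_2$, and
consider all pairs $(p_1,p_2)=(\delta_1(s,a,b)(t),\delta_2(s,a,b)(t))$ of
corresponding entries. The structures are \emph{structurally equivalent}, written
$G_1\equiv G_2$, if in each pair the entries are both zero or both positive. Their
\emph{absolute distance} and \emph{ratio distance} are then
\[
\dista(G_1,G_2)=\max|p_1-p_2|,
\qquad
\dist(G_1,G_2)=\max\Big\{\frac{p_1}{p_2},\frac{p_2}{p_1}\Big\}-1,
\]
where the maxima range over the positive pairs. For $0\leq\kappa<1$, we call the
structures \emph{$\kappa$-close} if every pair satisfies
\begin{equation}\label{eq:close}
p_1\geq(1-\kappa)\,p_2 \qquad\text{and}\qquad p_2\geq(1-\kappa)\,p_1 .
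\end{equation}
These inequalities are linear, so they also hold when $a$ and $b$ are mixed moves.

\begin{proposition}\label{prop:dist}
Let $G_1\equiv G_2$, and let $\eta$ be the least positive transition probability
of $G_1$. Put $\kappa=\dist(G_1,G_2)/(1+\dist(G_1,G_2))$. Then $G_1$ and $G_2$ are
$\kappa$-close, and $\kappa\leq\dista(G_1,G_2)/\eta$.
\end{proposition}
\begin{proof}
Take a positive pair with the largest ratio, and call its entries $p\leq q$. Then
$1-\kappa=p/q$, which gives~\eqref{eq:close}. Moreover $\kappa=(q-p)/q$, and
$q\geq\eta$ because one of $p,q$ is an entry of $\delta_1$.
\qed
\end{proof}

\section{Games that Differ at One State}\label{sec:one}

In this section $G$ and $G'$ are $\kappa$-close game structures whose transition
functions $\delta$ and $\delta'$ agree at all states except possibly one state $u$.

\begin{lemma}\label{lem:coupling}
For every state $s$ and all strategies $\pi_1,\pi_2$, there are strategies
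$\pi_1^*,\pi_2^*$ and random plays $\omega,\omega'$ on a common probability space
such that
\begin{compactenum}
\item $\omega$ has law $\Prb_{G,s}^{\pi_1,\pi_2^*}$ and $\omega'$ has law
$\Prb_{G',s}^{\pi_1^*,\pi_2}$; and
\item $\Prb\big(\Inf(\omega)\neq\Inf(\omega')\big)\leq\kappa$.
\end{compactenum}
\end{lemma}

\begin{proof}
An \emph{excursion} is either a finite word over $S$ that contains $u$ in its last
position and nowhere else, or an infinite word that avoids $u$. We build the plays
in \emph{phases}, each of which appends one excursion to each play.

\smallskip\noindent{\em The construction.}
A phase begins with histories $x$ in $G$ and $x'$ in $G'$ that end in the same
state. Initially $x=x'=s$. In both games we use the following rule until $u$ is
next entered: if $w$ is the word produced in that game so far in this phase, then
\begin{equation}\label{eq:rule}
\text{player~1 plays }\pi_1(xw)\quad\text{and}\quad\text{player~2 plays }\pi_2(x'w).
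\end{equation}
This defines the laws of an excursion $e$ in $G$ and an excursion $e'$ in $G'$.
Let $p$ and $p'$ be the distributions of their first states. They come from the
same mixed moves at the same state, so by~\eqref{eq:close}
\begin{equation}\label{eq:first}
\min(p(t),p'(t))\geq(1-\kappa)\max(p(t),p'(t))\qquad\text{for all }t\in S.
\end{equation}
Every later step of an excursion is taken from a state other than $u$. Hence,
given that its first state is $t$, the excursion has the same law $K_t$ in both
games.

Draw the two first states from a maximal coupling of $p$ and $p'$, so that both
equal $t$ with probability $\min(p(t),p'(t))$. If both equal $t$, draw a single
excursion $e=e'$ from $K_t$ and call the phase \emph{matched}. If they are
$t\neq t'$, draw $e$ from $K_t$ and $e'$ from $K_{t'}$ independently. Append $e$
to $x$ and $e'$ to $x'$.

If both excursions are finite, then both histories end in $u$ and the next phase
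begins. Otherwise there are no more phases. If one of the two sequences is then
still finite, \emph{complete} it by playing $\pi_1$ against $\pi_2$ from that
history in its own game. This defines $\omega$ and $\omega'$.

\smallskip\noindent{\em Proof of 1.}
Fix a history $h$ with $\Prb(h\sqsubset\omega)>0$. Let $z$ be its last state, and
let $k$ be the number of occurrences of $u$ in $h$ after the initial position.
Condition on $h\sqsubset\omega$ and on the outcomes of the first $k$ phases (of all
phases, if there are fewer). The step of $\omega$ that follows $h$ belongs either
to phase $k+1$, where $h=xw$, or to the completion. Since $e$ taken alone
obeys~\eqref{eq:rule}, the next state has distribution $\delta(z,\pi_1(h),\xi)$,
with $\xi=\pi_2(x'w)$ in the first case and $\xi=\pi_2(h)$ in the second. In both
cases $\xi\in\distr(\Gamma_2(z))$. Define
\[
\pi_2^*(h)=\Exp[\,\xi\mid h\sqsubset\omega\,],
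\]
and define $\pi_2^*$ arbitrarily on histories of probability zero. By linearity,
given only $h\sqsubset\omega$, the next state has distribution
$\delta(z,\pi_1(h),\pi_2^*(h))$. So $\omega$ has law $\Prb_{G,s}^{\pi_1,\pi_2^*}$.
Exchanging the players and the games gives $\pi_1^*$ and the law of $\omega'$.

\smallskip\noindent{\em Proof of 2.}
Let $B$ be a measurable set of excursions. Call a phase a \emph{$B$-phase} if
$e\in B$ or $e'\in B$. Given the outcomes of all earlier phases, the current phase
satisfies
\begin{align*}
\Prb(\text{matched $B$-phase})&=\textstyle\sum_t\min(p(t),p'(t))\,K_t(B),\\
\Prb(\text{$B$-phase})&=\textstyle\sum_t\max(p(t),p'(t))\,K_t(B).
\end{align*}
The second line follows from the first by inclusion--exclusion.
By~\eqref{eq:first}, still given the earlier phases,
\begin{equation}\label{eq:key}
\Prb(\text{unmatched $B$-phase})\leq\kappa\cdot\Prb(\text{$B$-phase}).
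\end{equation}

Number the $B$-phases in order and fix $i\geq0$. Let $U_n$ be the event that those
numbered $i+1,\ldots,i+n$ all exist and are unmatched. We claim that
\begin{equation}\label{eq:geom}
\Prb(U_n)\leq\kappa^n .
\end{equation}
This is trivial for $n=0$. For the induction step, let $C_k$ be the event that
phase $k$ takes place and is preceded by exactly $i+n$ $B$-phases, the last $n$ of
them unmatched. It is determined by the phases before $k$, so~\eqref{eq:key} gives
\begin{align*}
\Prb(U_{n+1})
&=\textstyle\sum_k\Prb(C_k\text{ and phase $k$ is an unmatched $B$-phase})\\
&\leq\kappa\textstyle\sum_k\Prb(C_k\text{ and phase $k$ is a $B$-phase})
\ \leq\ \kappa\,\Prb(U_n).
\end{align*}
The last step holds because the events in the sum are disjoint subsets of $U_n$.
We now apply~\eqref{eq:geom} to the two ways in which the construction can run.
\begin{compactitem}
\item \emph{Finitely many phases.} Let $B$ be the set of infinite excursions. The
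last phase is the first $B$-phase. By~\eqref{eq:geom} with $i=0$ and $n=1$, the
probability that it exists and is unmatched is at most $\kappa$. If it is matched,
then $\omega$ and $\omega'$ have a common suffix, and $\Inf(\omega)=\Inf(\omega')$.
\item \emph{Infinitely many phases.} Now all excursions are finite. For a state
$z$, let $B$ be the set of excursions that contain $z$. If $z$ lies in
$\Inf(\omega)$ or in $\Inf(\omega')$, then there are infinitely many $B$-phases.
Letting $n\to\infty$ in~\eqref{eq:geom} for each $i$ shows that, outside a null
event, infinitely many of them are matched. Then $z$ lies in both sets.
\end{compactitem}
So the first case contributes at most $\kappa$ to
$\Prb(\Inf(\omega)\neq\Inf(\omega'))$, and the second contributes~$0$.
\qed
\end{proof}

\begin{lemma}\label{lem:one}
For every Muller objective $\Phi$ and every state $s$,
\[
|\Val(G,\Phi)(s)-\Val(G',\Phi)(s)|\leq\kappa .
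\]
\end{lemma}
\begin{proof}
For all $\pi_1$ and $\pi_2$, Lemma~\ref{lem:coupling} gives
\[
\Val^{\pi_1}(G,\Phi)(s)\leq\Prb(\omega\in\Phi)\leq\Prb(\omega'\in\Phi)+\kappa
\leq\sup_{\pi_1'}\Prb_{G',s}^{\pi_1',\pi_2}(\Phi)+\kappa .
\]
Take the supremum over $\pi_1$ and the infimum over $\pi_2$. By
Theorem~\ref{thm:det} we obtain $\Val(G,\Phi)(s)\leq\Val(G',\Phi)(s)+\kappa$. The
roles of $G$ and $G'$ are symmetric.
\qed
\end{proof}

\section{Value Continuity for Parity and Muller Objectives}\label{sec:main}

We now allow the games to differ at any number of states.

\subsection{Bounds for structurally equivalent concurrent games}

\begin{theorem}\label{thm:main}
Let $G_1\equiv G_2$ be concurrent game structures whose transitions differ at $m$
states, and let $\eta$ be the least positive transition probability of $G_1$.
Write $d_R=\dist(G_1,G_2)$ and $d_A=\dista(G_1,G_2)$. For every Muller objective
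$\Phi$, and so for every parity objective, and for every state $s$,
\begin{equation}\label{eq:main}
|\Val(G_1,\Phi)(s)-\Val(G_2,\Phi)(s)|
\ \leq\ m\cdot\frac{d_R}{1+d_R}
\ \leq\ |S|\cdot\min\Big\{d_R,\frac{d_A}{\eta}\Big\}.
\end{equation}
In particular, the difference is at most each of
\begin{equation}\label{eq:old}
(1+d_R)^{2|S|}-1\qquad\text{and}\qquad\Big(1+\frac{d_A}{\eta}\Big)^{2|S|}-1 .
\end{equation}
\end{theorem}
\begin{proof}
Let $\kappa=d_R/(1+d_R)$. Pass from $G_1$ to $G_2$ in $m$ steps, replacing
$\delta_1$ by $\delta_2$ at one state in each step. By
Proposition~\ref{prop:dist} consecutive structures are $\kappa$-close, so by
Lemma~\ref{lem:one} each step changes the value by at most $\kappa$. Since
$\kappa\leq d_R$ and $\kappa\leq d_A/\eta$, this proves~\eqref{eq:main}. The
bounds~\eqref{eq:old} follow from Bernoulli's inequality
$2|S|\,y\leq(1+y)^{2|S|}-1$ for $y\geq0$.
\qed
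\end{proof}

The bounds~\eqref{eq:old} are the two bounds of the main theorem of~\cite{Cha12}.
The arXiv version of that paper derives the second from the first through the
inequality $d_R\leq d_A/\eta$. That inequality is valid if $\eta$ is the minimum
over both games, but it can fail if $\eta$ refers to $G_1$ alone
(Example~\ref{ex:two}). Theorem~\ref{thm:main} shows that both bounds on the value
nevertheless hold as stated there.

\begin{corollary}[Value continuity]
For every game structure $G_1$ and every Muller objective $\Phi$,
\[
\lim_{\vare\to0}\ \sup_{G_2\equiv G_1,\ \dista(G_1,G_2)\leq\vare}\ \max_{s\in S}\
|\Val(G_1,\Phi)(s)-\Val(G_2,\Phi)(s)|=0 .
\]
\end{corollary}
\begin{proof}
By~\eqref{eq:main}, the supremum is at most $|S|\,\vare/\eta$.
\qed
\end{proof}

\subsection{Robustness of strategies, and examples}

A strategy is \emph{memoryless} if it depends only on the last state of the history.

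\begin{corollary}\label{cor:strat}
In the setting of Theorem~\ref{thm:main}, let $\vare>0$ and suppose that
$d_A\leq\eta\,\vare/(2|S|)$. Then every memoryless strategy $\pi_1$ that is optimal
in $G_1$ is $\vare$-optimal in $G_2$.
\end{corollary}
\begin{proof}
Fixing $\pi_1$ in $G_i$ gives a structure with a single move for player~1,
transitions $\delta_i(s,\pi_1(s),b)$, and value $\Val^{\pi_1}(G_i,\Phi)$. These two
structures are $\kappa$-close for $\kappa=d_R/(1+d_R)$, so the proof of
Theorem~\ref{thm:main} applies to them as well. At every state,
\[
\Val^{\pi_1}(G_2,\Phi)\geq\Val^{\pi_1}(G_1,\Phi)-|S|\kappa
=\Val(G_1,\Phi)-|S|\kappa\geq\Val(G_2,\Phi)-2|S|\kappa .
\]
Finally, $2|S|\kappa\leq2|S|\,d_A/\eta\leq\vare$.
\qed
\end{proof}

This contains the result of~\cite{Cha12} on pure memoryless optimal strategies in
turn-based games, whose threshold
$\frac{\eta}{2}\big((1+\frac{\vare}{2})^{1/(2|S|)}-1\big)$ is at most
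$\eta\,\vare/(8|S|)$.

\begin{example}[The role of the objective]\label{ex:two}
Consider two Markov chains on two states. Each row of $G_1$ is
$(\frac12,\frac12)$, and each row of $G_2$ is $(\frac12-\vare,\frac12+\vare)$,
where $0<\vare<\frac12$. Here $d_R=2\vare/(1-2\vare)$, while $d_A/\eta=2\vare$.
The objective ``the first state has limiting frequency $\frac12$'' is
prefix-independent and, in a Markov chain, trivially determined. Its value is $1$
in $G_1$ and $0$ in $G_2$. So Theorem~\ref{thm:main} does not extend to all
prefix-independent objectives, and determinacy by itself implies no robustness.
\end{example}

\begin{example}[The bound is tight up to a constant]
The following chain is taken from~\cite{Cha12}. A walk on $\set{0,\ldots,2n}$ with
absorbing ends steps down with probability $\frac12+\vare$ and up otherwise. By
the gambler's ruin formula, from $n$ it is absorbed at $0$ with probability
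\[
\frac{(1+2\vare)^n}{(1+2\vare)^n+(1-2\vare)^n}=\frac12+n\vare+O(\vare^2)
\qquad(n\text{ fixed},\ \vare\to0).
\]
For the comparison with $\vare=0$, Theorem~\ref{thm:main} gives the bound
$(2n-1)\cdot2\vare$. So the constant in the first bound of~\eqref{eq:main} cannot
be improved by more than a factor of~$4$.
\end{example}

\section{Conclusion}

Changing the transition probabilities at one state by a relative amount $\kappa$
changes the value of a concurrent Muller game by at most $\kappa$. We proved this
by coupling excursions from that state. Summing over the states gives the
robustness theorem of~\cite{Cha12} with a smaller bound, without discounting and
without any formula for the value.

\section*{Appendix: Proof of Determinacy}

Theorem~\ref{thm:det} is well known, and a reader who accepts it can skip this
appendix. We recall a short proof for the state-based strategies used here. It
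follows the fixed-point method of Everett~\cite{Eve57} and of de~Alfaro and
Majumdar~\cite{dAM04}.

\begin{proof}[of Theorem~\ref{thm:det}]
Every Muller objective is recognized by a deterministic parity automaton that
reads the states~\cite{Tho97}. Taking the product with this automaton reduces the
claim to parity objectives.

We also allow \emph{terminal} states, at which the play stops with a given payoff
in $[0,1]$. A play that never stops pays $1$ if it satisfies the parity objective
and $0$ otherwise. We show that these games are determined, by induction on the
number of non-terminal states. If there are none, there is nothing to prove.
Otherwise let $u$ be a non-terminal state of least priority. We may assume that
this priority is even: if it is not, exchange the players, complement the payoffs
and add~$1$ to all priorities. Thus a play that visits $u$ infinitely often pays~$1$.

For $c\in[0,1]$, let $G[c]$ be the game in which $u$ is made terminal with payoff
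$c$. By induction it is determined. Its value $v_c$ satisfies
$|v_c-v_{c'}|\leq|c-c'|$ at every state. Let $H[c]$ be the game that takes one step
from $u$ according to $\delta$ and then continues as $G[c]$. By the minimax
theorem, $H[c]$ is determined, and its value $f(c)$ is that of the matrix
$\big(\sum_t\delta(u,a,b)(t)\,v_c(t)\big)_{a,b}$. Since $f$ is continuous and
$f(0)\geq0$, there is a largest $c^*\in[0,1]$ with $f(c^*)\geq c^*$. We show that
from any state $s$ both players can guarantee $v_{c^*}(s)$, up to an arbitrarily
small error.

Let $Z$ be the payoff and $N$ the number of visits to $u$. Given $c$, put $Z_k=c$
if $N\geq k$, and $Z_k=Z$ otherwise. Then $Z_1$ is the payoff in $G[c]$. If $N<k$,
then $Z_{k+1}=Z_k$. If $N\geq k$, then $Z_k=c$, and $Z_{k+1}$ is the payoff in the
copy of $H[c]$ that starts at the $k$-th visit to $u$. Fix $\vare>0$.

\smallskip\noindent{\em Player 1.}
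Take $c=c^*$. She plays $\vare$-optimally in $G[c]$ until the first visit to $u$,
and $\vare2^{-k}$-optimally in the $k$-th copy of $H[c]$. Against any opponent,
$\Exp Z_{k+1}\geq\Exp Z_k-\vare2^{-k}$, because $f(c)\geq c$. Since
$Z\geq\lim_kZ_k$, bounded convergence gives $\Exp Z\geq v_{c^*}(s)-2\vare$.

\smallskip\noindent{\em Player 2.}
If $c^*=1$, take $c=1$. Then $Z\leq Z_1$, so it suffices to play $\vare$-optimally
in $G[1]$. Otherwise take any $c\in(c^*,1]$ and put $\gamma=(c-f(c))/2>0$. He plays
$\vare$-optimally in $G[c]$ until the first visit to $u$, and $\gamma$-optimally in
every copy of $H[c]$. Against any opponent,
$\Exp Z_{k+1}\leq\Exp Z_k-\gamma\,\Prb(N\geq k)$. Hence $\sum_k\Prb(N\geq k)$ is
finite, so almost surely $N<\infty$ and $Z_k\to Z$. It follows that
$\Exp Z\leq\Exp Z_1\leq v_c(s)+\vare$. Now let $c$ decrease to $c^*$.
\qed
\end{proof}

\end{document}
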